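# High-dimensional logistic regression for arbitrary covariate distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic law of logistic regression, and of ridge M-estimators with convex Lipschitz loss, when the dimension is proportional to the sample size. The only condition on the data is uniform square integrability of the one-dimensional marginals of the covariates. The whole estimator is close in Wasserstein distance to a Gaussian vector, whose mean and covariance solve a matrix-valued version of Huber's sandwich equations. For the unpenalised logistic MLE this holds whenever the MLE stays bounded, and the equations decide when that happens. We derive the null law of the likelihood-ratio statistic and a correction computable from the fit. As a special case, the Sur–Candès theory and its Diaconis–Ylvisaker analogue hold for independent covariates with finite variance.

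## 1. Introduction

For Gaussian covariates and $p/n\to\kappa$, Candès and Sur [1,2] found the threshold for existence of the logistic MLE, its bias and variance, and the rescaled $\chi^2$ law of the likelihood-ratio statistic. Zhao, Sur and Candès [3] allowed arbitrary covariance. Sterzinger [4] treated the Diaconis–Ylvisaker estimator with an intercept. He left open its likelihood-ratio limit and the extension to independent sub-Gaussian covariates. The general question is what replaces this theory when the covariates are not Gaussian.

The best previous results known to me are of three kinds.

* **Universality.** Penalised or constrained estimators behave as under a Gaussian design when the covariates are independent, weakly dependent, or have Gaussian projections [5–8].
* **Non-Gaussian limits under concentration.** El Karoui [9] treated ridge-penalised robust regression for rescaled independent-entry designs. Yaakoubi et al. [10] obtained non-universal risk formulas, assuming Gaussian projections of the estimator. Under a Poincaré inequality, Louart [11] proved such a central limit theorem for strongly convex losses. Zhang, Louart, Tiomoko and Liao [12] identified the law of test scores for strongly convex and Lasso penalties, also under a Poincaré inequality. That inequality makes quadratic forms concentrate, so the variance parameters are scalars.
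* **The unpenalised MLE.** Park and Lee [13] allow an intercept and a fixed number of general sub-Gaussian predictors. The other predictors must be Gaussian, or linear images of independent sub-Gaussian variables with zero coefficients.

Our main theorems need no independence between coordinates, no concentration of norms or quadratic forms, no model for the response and, for logistic regression, no penalty. They describe the law of the whole $p$-dimensional estimator.

## 2. Results

Let $z_i=(x_i,y_i)$, $i\le n$, be independent copies of $z=(x,y)$, with $x\in\mathbb R^p$ and $p\le Kn$. The law of $z$ may depend on $n$. We assume throughout:

**(A)** $E\,xx^\top\preceq I$, and $\displaystyle\lim_{t\to\infty}\sup_n\sup_{\|u\|=1}E[(u^\top x)^2\,1\{|u^\top x|>t\}]=0$.

**(L)** The loss $\ell=\ell(\cdot\,;y)$ is convex and $C^4$, with $|\ell'|,\ell''\le K$ and $|\ell'''|,|\ell''''|\le K\ell''$.

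Bounded $(2+\epsilon)$-th moments of the marginals suffice for the limit in (A). Examples include multivariate $t$ laws with finite variance, 4-wise independent signs, and arbitrary mixtures of centred Gaussians with bounded covariances. One coordinate may be an intercept.

Put $a=x/\sqrt n$ and
$$\hat\theta=\arg\min L_\lambda,\qquad L_\lambda(\theta)=\sum_i\ell(a_i^\top\theta;y_i)+\tfrac\lambda2\|\theta\|^2 .$$
The usual coefficient vector is $\hat\theta/\sqrt n$. Write
$$\hat\eta_i=a_i^\top\hat\theta,\quad \hat\psi_i=\ell'(\hat\eta_i),\quad D_i=\ell''(\hat\eta_i),\quad H=\nabla^2L_\lambda(\hat\theta),\quad R=H^{-1}.$$
The leverages are $h_i=D_ia_i^\top Ra_i$.

For $s\in\mathbb R$ and $q\ge0$, define $\eta,\psi,w$ by
$$\eta+q\ell'(\eta)=s,\qquad \psi=\ell'(\eta),\qquad w=\partial_s\psi=\frac{\ell''(\eta)}{1+q\ell''(\eta)} .$$
Given $\mu\in\mathbb R^p$, $C\succeq0$ and $Q\succ0$, take $W\sim N(0,C)$ independent of $z$. Evaluate these functions at $s=a^\top(\mu+W)$ and $q=a^\top Qa$. The **state equations** are
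$$\lambda\mu+nE[a\psi]=0,\qquad Q^{-1}=\lambda I+E[xx^\top w],\qquad C=Q\,E[xx^\top\psi^2]\,Q. \tag{SE}$$
Setting $q$ and $a^\top W$ to zero gives the classical sandwich formula.

**Theorem 1.** Fix $\lambda>0$. Then (SE) has a unique solution, and:

(a) In 2-Wasserstein distance, $\mathcal W_2\big(\mathrm{Law}(\hat\theta),N(\mu,C)\big)=o(\sqrt n)$.

(b) If the functions $f_n(z,\eta,h)$ are uniformly bounded and uniformly Lipschitz in $(\eta,h)$, then
$$\frac1n\sum_if_n(z_i,\hat\eta_i,h_i)-Ef_n(z,\eta,qw)\to0\quad\text{in probability}.$$

When $p\asymp n$, part (a) gives the law of test scores and of all but $o(p)$ coordinates in any orthonormal basis.

Part (a) extends to every convex $K$-Lipschitz loss, such as the hinge and quantile losses. Indeed, convolution with a logistic density of scale $\delta$ gives (L) and moves $\hat\theta$ by $O(\sqrt{\delta n})$. So (a) holds with the parameters of the smoothed loss if $\delta\to0$ slowly.

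Uniform integrability cannot be dropped. Take $p=n$, $a$ a uniformly random basis vector, logistic loss and fair independent labels. Each $\hat\theta_j$ then converges to a nondegenerate function of two Poisson counts. Hence $\hat\theta$ is at distance at least $c\sqrt n$ from every Gaussian law.

The remaining results concern the **unpenalised logistic setting**:
$$\lambda=0,\qquad E\,xx^\top=I,\qquad \ell(t;y)=\log(1+e^t)-yt,\qquad y\in[0,1].$$
Isotropy is only a normalisation, by linear equivariance. Binary $y$ gives the MLE, and pseudo-responses give the Diaconis–Ylvisaker estimator.

The *size* of a solution is $(\|\mu\|^2+\operatorname{tr}C+\operatorname{tr}Q)/n$. Let $T_n$ be the infimum of the sizes of solutions at $\lambda=0$, with $T_n=\infty$ if there is none.

**Theorem 2.**

(i) Suppose $T_n=O(1)$. Then the solution at $\lambda=0$ is unique for large $n$, and $\hat\theta$ exists and is unique with probability tending to one. There is a coupling with $\|\hat\theta-\mu-W\|=o_P(\sqrt n)$, and Theorem 1(b) holds.

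(ii) Suppose $y$ is binary and $T_n\to\infty$. Then for every $M$, the probability that an MLE exists with $\|\hat\theta\|^2\le Mn$ tends to zero.

Thus (i) applies whenever the MLE is bounded with non-vanishing probability.

Next, add a fixed number $k$ of covariates $\xi$. Assume that $E[\xi\mid x,y]=0$, that $E\,\xi\xi^\top=I_k$, and that $\|\xi\|^2$ is uniformly integrable. A conditional mean linear in $x$ reduces to this case by reparametrisation. Let $\hat\gamma$ be the fitted coefficient of $\xi/\sqrt n$, and let $\Lambda$ be the resulting decrease in the minimised loss. Put
$$J_\xi=E[\xi\xi^\top w],\qquad V_\xi=E[\xi\xi^\top\psi^2].$$

**Theorem 3.** Suppose $T_n=O(1)$.

(i) The law of $\hat\gamma$ is within $o(1)$ of $N(0,J_\xi^{-1}V_\xi J_\xi^{-1})$ in bounded-Lipschitz distance, and $2\Lambda=\hat\gamma^\top J_\xi\hat\gamma+o_P(1)$.

(ii) If $y$ is binary and $\operatorname{Cov}(\xi\mid x,y)$ is constant, then, using the fit without $\xi$,
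$$2\Lambda\cdot\frac{\sum_iD_i(1-h_i)}{\sum_i\hat\psi_i^2}\ \Rightarrow\ \chi^2_k .$$

(iii) Let $y$ be binary and independent of $\xi$ given $x$, with $\pi=P(y=1\mid x)$. Under the alternative that adds $\gamma_0^\top\xi/\sqrt n$ to the log-odds, (i) holds with mean $J_\xi^{-1}E[\xi\xi^\top\psi(\pi-y)]\gamma_0$.

The matrices in (SE) reduce to scalars under the usual Marchenko–Pastur condition:

**(QC)** $a^\top B_na-\operatorname{tr}B_n/n\to0$ in probability for all deterministic symmetric $B_n$ with $\|B_n\|=O(1)$.

Let $Z\sim N(0,1)$ be independent of $z$, and put $y^\pm=2y-1$.

**Theorem 4.** Assume (QC) and $p/n\to\kappa\in(0,1)$.

(i) If $1/\min(y,1-y)$ is tight, then $T_n=O(1)$.

(ii) Let $y$ be binary, with $\inf_{\|u\|=1}E(y^\pm u^\top x)_-\ge c>0$. Suppose
$$\kappa_n^*:=\inf_{u\in\mathbb R^p}E(Z-y^\pm u^\top x)_+^2\ \to\ \kappa^* .$$
Then $T_n=O(1)$ if $\kappa<\kappa^*$, and $T_n\to\infty$ if $\kappa>\kappa^*$.

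(iii) If $T_n=O(1)$, put $\sigma^2=\operatorname{tr}C/n$ and $\bar q=\operatorname{tr}Q/n$. Then $C$ may be replaced by $(\sigma^2/\kappa)I$ in Theorem 2. With $\psi,w$ evaluated at $(a^\top\mu+\sigma Z,\bar q)$,
$$\|E[x\psi]\|=o(1),\qquad \bar q\,Ew=\kappa+o(1),\qquad \bar q^2E\psi^2=\kappa\sigma^2+o(1).$$

Finally, let $x=(1,\mathbf x)$, where $\mathbf x$ has independent standardised entries with uniformly integrable squares. Any fixed i.i.d. law with finite variance qualifies. For $\alpha\in(0,1]$, let
$$Y\sim\mathrm{Bernoulli}\big(\operatorname{expit}(b_0+\beta_0^\top\mathbf x)\big),\qquad y=\alpha Y+(1-\alpha)\operatorname{expit}(b_P+\beta_P^\top\mathbf x).$$
Assume $\|\beta_0\|_\infty+\|\beta_P\|_\infty\to0$ and that the Gram matrix of $(\beta_0,\beta_P)$ tends to $\Gamma$. In the limit model, replace $(\beta_0^\top\mathbf x,\beta_P^\top\mathbf x)$ by $U\sim N(0,\Gamma)$.

**Corollary 5.** Let $p/n\to\kappa\in(0,1)$. For $\alpha=1$, Theorem 4(ii) holds with the Candès–Sur threshold $\kappa^*=\min_{t_0,t_1}E(Z-y^\pm(t_0+t_1U_1))_+^2$.

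If $\alpha<1$, or if $\alpha=1$ and $\kappa<\kappa^*$, then the system
$$E\psi=0,\quad E[U\psi]=0,\quad qEw=\kappa,\quad q^2E\psi^2=\kappa\sigma^2,\qquad s=b+v^\top U+\sigma Z, \tag{1}$$
has a unique solution $(b,v,\sigma,q)$ with $v\in\operatorname{range}\Gamma$, $\sigma\ge0$ and $q>0$. For a suitably coupled $G\sim N(0,I_p)$,
$$\big\|\hat\theta/\sqrt n-(b,\ v_1\beta_0+v_2\beta_P)-\sigma G/\sqrt p\,\big\|\to0\quad\text{in probability}.$$
For $k$ further covariates independent of $(x,y)$, we have $2\Lambda\Rightarrow(\sigma^2/q)\chi^2_k$.

System (1) is that of [4]. The corollary proves the universality proposed there. It also proves the likelihood-ratio limit proposed there for covariates that enter neither the true nor the prior predictor.

**Limitations.** We obtain no rates and do not treat non-quadratic penalties. Above the threshold, we show that the MLE diverges or fails to exist, without distinguishing the two.

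**Method.** We use leave-one-out expansions as in [9], generalised self-concordance [14] and the small-ball method [15]. Expanding Gaussian-smoothed test functions to all orders is inspired by Bonis [16]. The main new steps are a Stein identity for the whole estimator (Section 5) and a self-consistent Gaussian coupling that makes (SE) monotone (Section 4).

## 3. Preliminaries

Constants depend only on the hypotheses and on parameters declared fixed. Tightness and uniform integrability (UI) are uniform in $n$. For matrices, $\|\cdot\|$ is the operator norm and $\langle\cdot,\cdot\rangle$ the Frobenius product. We write $\|v\|_B^2=v^\top Bv$, and $A$ for the matrix with rows $a_i^\top$. The word "slowly" signals a diagonal argument.

By (L), $\ell''(t+u)\le e^{K|u|}\ell''(t)$. The functions $\psi$ and $w$ are Lipschitz in $(s,q)$, with bounded second derivatives when $q$ is bounded.

**Lemma 1.**

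(i) For Hilbert-valued $f$, $\|E[x\otimes f]\|\le(E\|f\|^2)^{1/2}$ in the Hilbert tensor norm.

(ii) The family $\{x^\top Bx: B\succeq0,\ \operatorname{tr}B\le1\}$ is UI, and so is $\|a\|^2$. There is a concave $\omega$ with $\omega(0+)=0$ such that $\|E[xx^\top f]\|\le\omega(E|f|)$ whenever $|f|\le1$. If $E\,xx^\top=I$, $f>0$ and $1/f$ is tight, then $E[xx^\top f]\succeq cI$.

(iii) For every measurable set $S$,
$$\Big\|\sup_{\|u\|=1}\sum_i|a_i^\top u|\,1_S(z_i)\Big\|_{L^2}\le\sqrt n\Big(P(S)^{1/2}+4\big(E\|a\|^21_S\big)^{1/2}\Big).$$
For every $\epsilon>0$ there is $t$ such that, with probability at least $1-e^{-cn}$, every unit vector $u$ has $|x_i^\top u|>t$ for at most $\epsilon n$ indices.

*Proof.* Part (i) is Bessel's inequality. Part (ii) follows by truncating $(u^\top x)^2$, and from the fact that convex hulls preserve UI. The first claim in (iii) is symmetrisation and contraction. It bounds the expected maximal count by $O(n/t)$, and McDiarmid's inequality gives the second claim. ∎

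**Lemma 2.** Consider two fits whose designs agree except that $o_P(n)$ rows are set to zero in one of them. Suppose their penalties differ by $o(1)$, their estimates differ by $o_P(\sqrt n)$, and both Hessians are $\succeq cI$ with probability tending to one. Then their empirical averages in Theorem 1(b) differ by $o_P(1)$.

*Proof.* By Lemma 1(iii), the fitted scores on common rows differ by $o_P(n)$ in $\ell_1$. As $\|a\|^2$ is UI, the two stacked matrices $\binom{D^{1/2}A}{\sqrt\lambda I}$ differ by $o_P(\sqrt n)$ in Frobenius norm. Their singular values are bounded below, so the same holds for the orthogonal projections onto their ranges. The leverages are diagonal entries of these projections. ∎

## 4. The state equations

For $\lambda>0$, Brouwer's theorem gives a solution in the compact convex set
$$\|\mu\|\le K\sqrt n/\lambda,\qquad 0\preceq C\preceq(K/\lambda)^2I,\qquad(\lambda+K)^{-1}I\preceq Q\preceq\lambda^{-1}I .$$

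Call a sequence $(\mu,C,Q)$ an *approximate solution* if:

* $\|\mu\|^2/n$, $\|C\|$, $\|Q\|$ and $\|Q^{-1}\|$ are bounded;
* the three equations hold with errors of norm $o(\sqrt n)$, $o(1)$ and $o(1)$.

For two triples, indexed by $j=1,2$, use the same $z$ and put
$$\theta_j=\mu_j+W_j,\qquad d_j=-\psi_jQ_ja,\qquad \rho^2=E\|\theta_1-\theta_2\|^2/n .$$
Then $\eta_j=a^\top(\theta_j+d_j)$, and the third equation reads $C_j=nE\,d_jd_j^\top$.

**Lemma 3.** Take approximate solutions at penalties $\lambda_1,\lambda_2\ge0$. There is a jointly Gaussian coupling of $W_1,W_2$, independent of $z$, such that for $j,k\in\{1,2\}$,
$$C_{jk}:=E\,W_jW_k^\top=nE\,d_jd_k^\top+o(1), \tag{2}$$
$$nE[\psi_j\eta_k]=-\lambda_jE\langle\theta_j,\theta_k\rangle+o(n). \tag{3}$$
For exact solutions there are no error terms.

*Proof.* Write $W_j=C_j^{1/2}G_j$, where $G_1,G_2$ are standard Gaussian vectors with cross-covariance $P$, $\|P\|\le1$. The matrices $C_j^\circ=nE\,d_jd_j^\top$ do not depend on $P$. Map $P$ to the set of contractions $P'$ satisfying
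$$(C_1^\circ)^{1/2}P'(C_2^\circ)^{1/2}=nE_P\,d_1d_2^\top .$$
This set is convex. It is nonempty because the second-moment matrix of $(d_1,d_2)$ is positive semidefinite. The graph is closed, so Kakutani's theorem gives a fixed point. Since $\|C_j-C_j^\circ\|=o(1)$, this proves (2).

The equations and Gaussian integration by parts give, up to $o(n)$,
$$nE[\psi_ja^\top\mu_k]=-\lambda_j\mu_j^\top\mu_k,\qquad nE[\psi_ja^\top W_k]=\operatorname{tr}\big((Q_j^{-1}-\lambda_jI)C_{jk}\big),$$
$$nE[\psi_ja^\top d_k]=-nE[d_j^\top Q_j^{-1}d_k]=-\operatorname{tr}(Q_j^{-1}C_{jk}).$$
Adding these proves (3). ∎

Consequently,
$$E[(\psi_1-\psi_2)(\eta_1-\eta_2)]+\tfrac1nE\langle\lambda_1\theta_1-\lambda_2\theta_2,\theta_1-\theta_2\rangle=o(1). \tag{4}$$
The first term is nonnegative by convexity.

Call two approximate solutions *equivalent* if, under this coupling, $\rho\to0$ and both $\eta_1-\eta_2$ and $q_1-q_2$ tend to zero in probability.

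**Lemma 4.** At fixed $\lambda>0$, the solution is unique and all approximate solutions are equivalent.

*Proof.* By (4), $\rho\to0$. By (2), $E\|d_1-d_2\|^2\to0$, so $\eta_1-\eta_2\to0$ in probability.

Put $D=\ell''(\eta_1)$, $\tilde w=D/(1+Dq_2)$ and $\Delta=Q_1-Q_2$. Lemma 1(ii) gives
$$Q_2^{-1}\Delta Q_1^{-1}=E[xx^\top(\tilde w-w_1)]+o(1)=E[xx^\top w_1\tilde w\,a^\top\Delta a]+o(1).$$
Multiply by $\Delta$ and take traces. Use $(a^\top\Delta a)^2\le q_2\,a^\top\Delta Q_2^{-1}\Delta a$ and the equation for $Q_1^{-1}$ to obtain
$$\operatorname{tr}\Big(\Delta Q_2^{-1}\Delta\Big(\lambda I+E\Big[\frac{xx^\top w_1}{1+Dq_2}\Big]\Big)\Big)\le o(n). \tag{5}$$
Hence $\|\Delta\|_F^2=o(n)$ and $E|q_1-q_2|\to0$. With zero errors, the same argument gives uniqueness. ∎

## 5. Proof of Theorem 1

Until Step 7, assume $\|a\|\le r$ for a fixed $r$. Then (A) gives
$$nE|b^\top a|^3=o(1)\quad\text{uniformly over }\|b\|=O(1). \tag{6}$$

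Primes on $\theta,H,R,D_k$ refer to the fit without the last observation. We write that observation as $z=(x,y)$, and $E_z$ integrates over it alone. In this section, $\eta,\psi,w$ without arguments are evaluated at $(a^\top\theta',a^\top R'a)$.

### Step 1. Adding one observation

Put $d=\hat\theta-\theta'$ and $d^\circ=-\psi R'a$. We claim that, uniformly in the other observations,
$$\|d\|_{H'}=O(1),\qquad E_z\|d-d^\circ\|_{H'}^2=o(1), \tag{7}$$
$$E_z\big[|\hat\eta_n-\eta|^2+|\hat\psi_n-\psi|^2+\|D_nRa-wR'a\|^2\big]=o(1), \tag{8}$$
$$\|R-R'\|_F=O(1),\qquad E_z\big(\operatorname{tr}B(R-R')\big)^2=o(n). \tag{9}$$
Here $B$ is any matrix of bounded operator norm that does not depend on $z$.

The matrix $\mathsf U$ with rows $\sqrt{D_k'}\,a_k^\top R'^{1/2}$, $k<n$, is a contraction. Put $t_k=a_k^\top R'a=O(1)$. Since $a^\top(\theta'+d^\circ)=\eta$ and $H'd^\circ=-\psi a$, Taylor's formula gives
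$$\nabla L_\lambda(\theta'+d^\circ)=\sum_{k<n}a_kD_k'\,O(t_k^2).$$
Strong convexity gives $\|d\|\le Kr/\lambda$. Also $\nabla^2L_\lambda\succeq cH'$ on balls of bounded radius about $\theta'$. Hence
$$\|d-d^\circ\|_{H'}^2\lesssim\|\nabla L_\lambda(\theta'+d^\circ)\|_{R'}^2\lesssim\sum_kD_k't_k^4 .$$
This sum is $O(1)$ because $\sum_kD_k't_k^2\le a^\top R'a$. Its $E_z$-mean is $o(1)$ by (6). This proves (7) and the first two bounds in (8). It also gives, for $b$ not depending on $z$,
$$E_z(b^\top d)^2=o(\|b\|_{R'}^2). \tag{10}$$

Next put $\delta_k=a_k^\top d$ and write $D_k=D_k'(1+e_k)$, where $|e_k|\lesssim|\delta_k|$ and $1+e_k\ge c$. Let $N=\mathsf U^\top\operatorname{diag}(e)\mathsf U$. Then
$$\tilde R:=(H-D_naa^\top)^{-1}=R'^{1/2}(I+N)^{-1}R'^{1/2},\qquad \|N\|_F^2\lesssim\sum_kD_k'\delta_k^2=O(1).$$
As $R-\tilde R$ has rank at most one and bounded norm, $\|R-R'\|_F=O(1)$. Moreover,
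$$\|(\tilde R-R')a\|^2\lesssim\sum_kD_k'\delta_k^2t_k^2\lesssim\|d-d^\circ\|_{H'}^2+\sum_kD_k't_k^4 .$$
The Sherman–Morrison formula now completes (8).

Finally, expand $(I+N)^{-1}$ and $D_k$ to first order. Both remainders have nuclear norm $O(1)$, so
$$\operatorname{tr}B(R-R')=b^\top d+O(1),\qquad b=-\sum_{k<n}\ell'''(a_k^\top\theta';y_k)\,(a_k^\top R'BR'a_k)\,a_k .$$
Since $\mathsf U$ is a contraction, $\|b\|_{R'}^2\lesssim n$. Thus (10) gives (9).

### Step 2. Concentration of population averages

Let $f(z,s,q)$ be bounded, with bounded first and second derivatives in $(s,q)$, for $0\le q\le r^2/\lambda$. For a fresh observation $\tilde z$, put
$$\hat f(\tilde z)=f(\tilde z,\tilde a^\top\hat\theta,\tilde a^\top R\tilde a),\qquad M_f=E_{\tilde z}[\tilde x\tilde x^\top\hat f(\tilde z)].$$
Define $M_f'$ in the same way from $(\theta',R')$. We claim
$$\|M_f-M_f'\|=o(1),\qquad E\|M_f-EM_f\|_F^2=o(n). \tag{11}$$
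By (9), $\Delta=R-R'$ has nuclear norm $O(\sqrt n)$. The first claim therefore follows from Lemma 1(ii).

Removing $z$ changes $E_{\tilde z}\hat f$ by
$$b^\top d+\tfrac1n\operatorname{tr}B\Delta+O\big(E_{\tilde z}(\tilde a^\top d)^2+E_{\tilde z}(\tilde a^\top\Delta\tilde a)^2\big).$$
Here $b,B$ do not depend on $z$, and $\|b\|\lesssim n^{-1/2}$, $\|B\|\lesssim1$. The first two terms are $o(n^{-1/2})$ in $L^2$, by (9) and (10). So is the remainder, because $\tilde a^\top\Delta\tilde a$ is bounded and $\sqrt n\,|\tilde a^\top\Delta\tilde a|$ is UI. The Efron–Stein inequality gives $\operatorname{Var}(E_{\tilde z}\hat f)=o(1)$, uniformly over $f$ with given bounds.

For independent fresh $\tilde z,\check z$, let $k(\tilde z,\check z)$ be the covariance of $\hat f(\tilde z)$ and $\hat f(\check z)$ over the training sample. Let $f_1,f_2$ be independent copies of the random function $\hat f-E\hat f$. Conditioning on $f_2$ gives
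$$Ek^2=E\big(E_{\tilde z}[f_1f_2]\big)^2\le\sup_{|\phi|\le2\|f\|_\infty}\operatorname{Var}\big(E_{\tilde z}[\phi\hat f]\big)=o(1).$$
Now $E\|M_f-EM_f\|_F^2=nE[(\tilde a^\top\check x)^2k]$, and $(\tilde a^\top\check x)^2$ is UI. This proves (11).

Define
$$J=EM_w,\quad V=EM_{\psi^2},\quad\bar Q=(\lambda I+J)^{-1},\quad\bar C=\bar QV\bar Q,\quad\bar\mu=E\hat\theta .$$
Stationarity and Lemma 1(i) give $\|\bar\mu\|^2=O(n)$. By (7), $\hat\theta$ has bounded differences. The Efron–Stein and McDiarmid inequalities then give $E\|\hat\theta\|^4=O(n^2)$.

### Step 3. The inverse Hessian

If the matrix $B$ is a permutation-invariant function of the sample, then $RH=I$ gives
$$E\langle B,I-\lambda R\rangle=nE[(D_nRa)^\top Ba]. \tag{12}$$
Take $B=M_f\bar Q$. By (8), (9) and (11),
$$E\langle M_f'\bar Q,\ I-R'(\lambda I+J)\rangle=o(n).$$
Hence $E\langle M_f,R-\bar Q\rangle=o(n)$. Choosing $f(z,s,q)=q-a^\top\bar Qa$ yields
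$$E\big(\tilde a^\top(R-\bar Q)\tilde a\big)^2=o(1). \tag{13}$$
By (9), the same holds for $R'$.

### Step 4. The mean score is linear

Let $g(\theta)=nE_z[a\,\psi(a^\top\theta,a^\top\bar Qa)]$. Its Jacobian is $E_z[xx^\top w(a^\top\theta,a^\top\bar Qa)]$. This varies by $o(1)$ in operator norm on balls of bounded radius. By (11) and (13), $E\|\nabla g(\theta')-J\|_F^2=o(n)$. Therefore
$$E\|g(\hat\theta)-g(\theta')-Jd\|^2\lesssim E\|(\nabla g(\theta')-J)R'a\|^2+o(1)=o(1).$$
By the vector Efron–Stein inequality, $g(\hat\theta)-J\hat\theta$ is within $o(\sqrt n)$ of its mean in $L^2$.

Lemma 1(i), (8) and (13) give $nE_z[a\hat\psi_n]=g(\theta')+o_{L^2}(\sqrt n)$. Stationarity gives $\lambda\bar\mu+nE[a\hat\psi_n]=0$. Together these imply
$$\lambda\theta'+nE_z[a\hat\psi_n]=\bar Q^{-1}(\theta'-\bar\mu)+o_{L^2}(\sqrt n). \tag{14}$$

### Step 5. A Stein identity

Fix $\tau>0$ and let $G\sim N(0,I_p)$. Call $F$ *smoothed* if $F(\theta)=EF_0(\theta+\tau G)$ for some $F_0$ with $\sup\|F_0\|=O(\sqrt n)$. For matrix-valued maps we use the Frobenius norm.

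We claim that, uniformly over smoothed maps $F$, smoothed vector fields $\Phi$ and smoothed matrix fields $B$,
$$E_zF(\hat\theta)=F(\theta')+o(\sqrt n), \tag{15}$$
$$E_z\big[\hat\psi_na^\top(\Phi(\hat\theta)-\Phi(\theta'))\big]=-E_z[\psi^2a^\top\nabla\Phi(\theta')R'a]+o(1), \tag{16}$$
$$E_z[(D_nRa)^\top B(\hat\theta)a]=E_z[w\,a^\top R'B(\theta')a]+o(1). \tag{17}$$

To prove these, put $\mathcal E_d=\exp(d^\top G/\tau-\|d\|^2/2\tau^2)$. Then
$$F(\theta+d)=E_G[F_0(\theta+\tau G)\mathcal E_d],\qquad\nabla F(\theta)d=E_G[F_0(\theta+\tau G)\,d^\top G/\tau].$$
Also $E_G[\mathcal E_d\mathcal E_e]=\exp(d^\top e/\tau^2)$. In particular, $d\mapsto\mathcal E_d\in L^2(G)$ is Lipschitz on bounded sets, with a dimension-free constant.

By Cauchy–Schwarz in $G$, the three errors are at most constants times $\sqrt n\|E_z\zeta_1\|$, $\|E_z[x\otimes\zeta_2]\|$ and $\|E_z[x\otimes\zeta_3]\|$. Here the $\zeta_j$ are the elements of $L^2(G)$ given by
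$$\zeta_1=\mathcal E_d-1,\qquad\zeta_2=\hat\psi_n(\mathcal E_d-1)-\psi\,G^\top d^\circ/\tau,\qquad\zeta_3=D_nRa\,\mathcal E_d-wR'a .$$
By (7), (8) and Lemma 1(i), replacing $(d,\hat\psi_n,D_nRa)$ by $(d^\circ,\psi,wR'a)$ changes each of the three norms by $o(1)$.

After this replacement, compute the squared norms using an independent copy $\tilde z$ of $z$. Put $t=a^\top R'^2\tilde a$ and $u=\psi\tilde\psi t/\tau^2$, both of which are bounded. The squared norms equal
$$E[e^u-1],\qquad nE[a^\top\tilde a\,\psi\tilde\psi\,(e^u-1-u)],\qquad nE[a^\top\tilde a\,w\tilde w\,t\,(e^u-1)].$$
The first is $O(n^{-1/2})$. The other two are $\lesssim nE[|a^\top\tilde a|^3+|t|^3]=o(1)$, by (6). This proves (15)–(17).

Now apply (12) to $B(\hat\theta)\bar Q$. Using (9), (11), (15) and (17), we get
$$E\langle B(\theta'),R'-\bar Q\rangle=o(n)\quad\text{for every smoothed }B. \tag{18}$$
By Bessel's inequality, the Jacobian of a smoothed vector field has Frobenius norm $O(\sqrt n)$. Splitting $G$ into two independent parts shows that this Jacobian is itself smoothed, at scale $\tau/\sqrt2$.

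Pair the equation $\lambda\hat\theta+\sum_ia_i\hat\psi_i=0$ with $\bar Q\Phi(\hat\theta)$ and take expectations. By (14)–(16),
$$E\langle\theta'-\bar\mu,\Phi(\theta')\rangle=E\operatorname{tr}\big(\bar Q\,\nabla\Phi(\theta')\,R'M'_{\psi^2}\big)+o(n).$$
Replace $M'_{\psi^2}$ by $V$ using (11), and then $R'$ by $\bar Q$ using (18). Uniformly over smoothed $\Phi$, we obtain
$$E\langle\theta'-\bar\mu,\Phi(\theta')\rangle=E\operatorname{tr}\big(\bar C\,\nabla\Phi(\theta')\big)+o(n). \tag{19}$$

### Step 6. Conclusion for bounded rows

Let $\varphi$ be 1-Lipschitz, and take $\bar W\sim N(0,\bar C)$ independent of the sample and of $G$. For $0\le\phi\le\pi/2$, put
$$X_\phi(\theta)=(\theta-\bar\mu)\cos\phi+\bar W\sin\phi+\tau G .$$
The field $\Phi_\phi(\theta)=\sqrt n\,E\nabla\varphi(X_\phi(\theta))$ is smoothed. Gaussian integration by parts gives
$$\frac{d}{d\phi}E\varphi(X_\phi(\theta'))=-\frac{\sin\phi}{\sqrt n}\,E\big[\langle\theta'-\bar\mu,\Phi_\phi(\theta')\rangle-\operatorname{tr}(\bar C\nabla\Phi_\phi(\theta'))\big].$$
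This is $o(\sqrt n)$ by (19). Kantorovich duality yields
$$\mathcal W_1\big(\mathrm{Law}(\hat\theta),N(\bar\mu,\bar C)\big)\le2\tau\sqrt p+o(\sqrt n).$$
Let $\tau\downarrow0$. The fourth-moment bound from Step 2 upgrades the result to $\mathcal W_2=o(\sqrt n)$.

This coupling, together with (13), Lemma 1 and the relation $\lambda\bar\mu+Eg(\theta')=o(\sqrt n)$, shows that $(\bar\mu,\bar C,\bar Q)$ is an approximate solution. Lemma 4 proves (a).

For (b), let $\theta^{(i)}$ be the fit without $z_i$. Let $F(z,s)$ be $f_n(z,\eta,qw)$ evaluated at $(s,a^\top Qa)$. By (8), (13) and Lemma 4, the average in (b) equals
$$\frac1n\sum_iF(z_i,a_i^\top\theta^{(i)})+o_{L^1}(1).$$
In computing its second moment, replace $\theta^{(i)}$ and $\theta^{(j)}$ by the fit without both observations, at cost $O(n^{-1/2})$. Its first two moments therefore match those of $\bar F(\hat\theta)$ up to $o(1)$, where $\bar F(\theta)=E_zF(z,a^\top\theta)$. The function $\bar F$ is $O(n^{-1/2})$-Lipschitz. Part (a) and Gaussian concentration prove (b).

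### Step 7. Unbounded rows

Replace $a$ by $a\,1\{\|a\|\le r_n\}$, where $r_n\to\infty$ slowly enough that Step 6 still applies. By Lemma 1, the solution for the truncated law is an approximate solution for the original law. By strong convexity and Lemma 1(iii), the two estimators differ by $o_{L^2}(\sqrt n)$. Lemmas 2 and 4 finish the proof. ∎

## 6. Removing the penalty

From now on the loss is logistic and $E\,xx^\top=I$. We use the following nondegeneracy property of the design.

**(ND)** There are constants $c_0\in(0,\frac12)$ and $K_0$, and a matrix $0\prec\tilde Q\preceq K_0I$, such that
$$E\big[xx^\top/(1+a^\top\tilde Qa)\big]\succeq\tilde Q^{-1}+c_0I .$$

**Lemma 5.** Under (ND) there is $c>0$ with the following property. Let $\theta$ be Gaussian and independent of $z$, with $E\|\theta\|^2=n\rho^2>0$. Let $d$ be any random vector with $nE\,dd^\top\preceq E\,\theta\theta^\top+c\rho^2I$. Then
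$$P\big(|a^\top(\theta+d)|\ge c\rho\big)\ge c .$$

*Proof.* Scale so that $\rho=1$. Put $s=a^\top\theta$ and $e=s+a^\top d$. By Cauchy–Schwarz,
$$s^2/(1+a^\top\tilde Qa)\le e^2+d^\top\tilde Q^{-1}d .$$
Integrate over $\{|e|\le t\}$ and use (ND), which also implies $\tilde Q^{-1}\preceq I$. This gives
$$E[e^21\{|e|\le t\}]\ge c_0-cK-E[s^21\{|e|>t\}].$$
Here $s^2$ is UI and $E|e|\lesssim1$. The right side therefore exceeds $c_0/2$ for small $c$ and large $t$, which proves the claim. ∎

**Lemma 6.** For each $M$ there are $\lambda_0,M'>0$ with the following property. Suppose that, for a given $n$, there is a solution of size at most $M$ at some $\lambda_1\in[0,\lambda_0]$. Then (ND) holds, with constants independent of $n$. At every $\lambda\in[0,\lambda_0]$ there is a unique solution, and it satisfies
$$\|\mu\|^2/n,\ \|C\|,\ \|Q\|,\ \|Q^{-1}\|\le M'.$$
Moreover, any two approximate solutions at $\lambda=0$ are equivalent.

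*Proof.* For a solution of bounded size, $Eq$ and $E|\eta|$ are bounded. So $1/w=q+1/\ell''(\eta)$ is tight. Lemma 1(ii) bounds $\|Q\|$, and hence $\|C\|$. Also $\|Q^{-1}\|\le\lambda+1$. Since $w\le1/(1+q)$,
$$E\Big[\frac{xx^\top}{1+2q}\Big]-\frac{Q^{-1}}2\succeq E\Big[\frac{xx^\top}{(1+2q)(2+2q)}\Big]-\frac\lambda2I .$$
For small $\lambda_0$, this gives (ND) with $\tilde Q=2Q$.

Couple the given solution to any solution at $\lambda_2\in[0,\lambda_0]$. By (2), Lemma 5 applies to $(\theta_1-\theta_2,d_1-d_2)$. As $\eta_1$ is tight,
$$E[(\psi_1-\psi_2)(\eta_1-\eta_2)]\ge c\min(\rho^2,\rho). \tag{20}$$
By the exact form of (4), the left side is at most $|\lambda_1-\lambda_2|\sqrt M\rho$. For small $\lambda_0$ this forces $\rho\le1$. Hence $\|\mu_2\|^2+\operatorname{tr}C_2\lesssim n$. Since $E\|d_2\|^2=\operatorname{tr}C_2/n$, also $E|\eta_2|\lesssim1$.

To bound $\operatorname{tr}Q_2$, take an independent $W_*\sim N(0,Q_2)$ and put $d_*=-w_2Q_2aa^\top W_*$. Since $w_2q_2\le1$, we have $nE\,d_*d_*^\top\preceq Q_2$. Given $(z,W_2)$, the centred Gaussian variable $a^\top(W_*+d_*)$ has variance
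$$\frac{q_2}{(1+q_2\ell''(\eta_2))^2}\le\frac1{\ell''(\eta_2)} .$$
It is therefore tight, and Lemma 5 forces $\operatorname{tr}Q_2\lesssim n$.

All solutions at $\lambda\le\lambda_0$ thus have bounded size, and so obey the stated bounds. Letting $\lambda\downarrow0$ at fixed $n$ produces a solution at $\lambda=0$.

Finally, take two approximate solutions at $\lambda=0$. Property (ND) holds as above. If $\rho$ stayed bounded below along a subsequence, (20) would hold there and contradict (4). So $\rho\to0$. The proof of Lemma 4 then applies, because the expectation in (5) is $\succeq cI$ by Lemma 1(ii). With zero errors this gives uniqueness. ∎

**Lemma 7.** Assume (ND). For each $M$ there is $c>0$ such that, with probability tending to one, $\nabla^2L_0(\theta)\succeq cI$ for all $\|\theta\|\le M\sqrt n$.

*Proof.* Let $m=\lceil(1-c_0)n\rceil$. Apply Theorem 1 to $m$ observations, with covariate $\sqrt m\,a$, loss $\log\cosh$ and fixed $\lambda>0$. Then $\hat\theta=\mu=0$, $C=0$, and $Q$ is the unique fixed point of
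$$Q\mapsto\big(\lambda I+mE[aa^\top/(1+a^\top Qa)]\big)^{-1}.$$
This map is order-preserving, and by (ND) it maps $\{0\preceq Q\preceq\tilde Q\}$ into itself. So $Q\preceq\tilde Q$.

We have $\sum_ih_i=p-\lambda\operatorname{tr}R$ and $mE[qw]=p-\lambda\operatorname{tr}Q$. Theorem 1(b) therefore gives $E\operatorname{tr}R\le K_0p+o(n)$.

Let $\mathcal V$ be the span of the eigenvectors of $\sum_{i\le m}a_ia_i^\top$ with eigenvalue below $\lambda$. Then $\dim\mathcal V\le2\lambda\operatorname{tr}R$, and changing one row changes $\dim\mathcal V$ by at most one. By McDiarmid's inequality, $\dim\mathcal V\le K_1\lambda n$ with probability $1-e^{-cn}$, where $K_1$ does not depend on $\lambda$.

Take $m'=\lfloor c_0n/2\rfloor$ further rows. By (A), $P(|u^\top x|\ge\frac12)\ge\pi_0>0$ for all unit $u$. Fix $\lambda$ small and $t\ge1$ large. The Vapnik–Chervonenkis inequality and Lemma 1(iii) give, with probability $1-e^{-cn}$:

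* every unit $u\in\mathcal V$ has $|x_i^\top u|\ge\frac12$ on at least $\pi_0m'/2$ new rows;
* every unit $u\in\mathbb R^p$ has $|x_i^\top u|>t$ on at most $\pi_0m'/4$ new rows.

Let $u$ be a unit vector, with component $u_\perp$ orthogonal to $\mathcal V$. If $\|u_\perp\|\ge1/(8t)$, then $\sum_{i\le m}(a_i^\top u)^2\ge\lambda/(8t)^2$. Otherwise, $|x_i^\top u|\ge\frac14$ on at least $\pi_0m'/4$ new rows. Thus any fixed set of $m+m'$ rows of $A$ has least singular value at least $c$, with probability $1-e^{-cn}$.

For small $\epsilon>0$, a union bound shows that this lower bound survives the deletion of any $\epsilon n$ rows of $A$. Delete the rows with the largest $|x_i^\top u|$. It follows that every unit $u$ has $|x_i^\top u|\ge c$ on at least $\epsilon n$ rows.

By Lemma 1(iii), for each $\theta$ in the ball, $|a_i^\top\theta|$ is bounded outside at most $\epsilon n/2$ rows. Combining the last two statements proves the lemma. ∎

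**Proof of Theorem 2.** (i) Let $\lambda_n\downarrow0$ slowly enough that Theorem 1 holds at $\lambda_n$. By Lemma 6, the solutions at $\lambda_n$ are approximate solutions at $0$, and are equivalent to the exact one.

With probability tending to one, $\|\hat\theta_{\lambda_n}\|\lesssim\sqrt n$. Also $\nabla L_0(\hat\theta_{\lambda_n})=-\lambda_n\hat\theta_{\lambda_n}$. By Lemma 7, $L_0$ has a unique minimiser, within $o_P(\sqrt n)$ of $\hat\theta_{\lambda_n}$. Lemma 2 transfers Theorem 1(b).

(ii) Suppose the probability stays bounded below along a subsequence. We have $\|\hat\theta_\lambda\|\le\|\hat\theta_0\|$ whenever an MLE $\hat\theta_0$ exists. So for each fixed $\lambda>0$, Theorem 1(a) gives $\|\mu\|^2+\operatorname{tr}C\le(M+1)n$ eventually.

Then $E|s|$ and $E[q|\psi|]\le(E\|a\|^2\operatorname{tr}C/n)^{1/2}$ are bounded independently of $\lambda$, so $\eta$ is tight. Since $y$ is binary, $|\psi|\ge\operatorname{expit}(-|\eta|)$. Hence $q$ and $1/w$ are tight, and $\|Q\|\lesssim1$. The size is therefore bounded independently of $\lambda$. Lemma 6 now contradicts $T_n\to\infty$. ∎

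## 7. Proof of Theorem 3

Condition on the $z_i$. Let $\Xi$ have rows $\xi_i^\top/\sqrt n$, and put
$$S=\Xi^\top\hat\psi,\qquad P=D-DARA^\top D .$$
Then $\|P\|\le1$, $A^\top P=0$ and $P_{ii}=D_i(1-h_i)$. Theorem 1(b), truncation and Lindeberg's theorem show that $S$ is asymptotically $N(0,V_\xi)$.

Truncate each $\xi_i$ at a level $t_n\to\infty$ and recentre it conditionally. This gives a matrix $\Xi^b$ with $\|\Xi-\Xi^b\|_F=o_P(1)$. The entries of $\Xi^{b\top}P\Xi^b$ have conditional variance $O(t_n^4/n)$. Since $\ell''(\eta)(1-qw)=w$, Theorem 1(b) gives, for slowly growing $t_n$,
$$\hat J:=\Xi^\top P\Xi^b=J_\xi+o_P(1).$$
Also $J_\xi\succeq cI$, since $1/w$ is tight.

Put $\gamma=-\hat J^{-1}S$ and consider the trial point $(\hat\theta-RA^\top D\Xi^b\gamma,\ \gamma)$. It changes the fitted scores by
$$\delta=\Xi\gamma-ARA^\top D\Xi^b\gamma .$$
Row $i$ of $ARA^\top D\Xi^b$ has conditional fourth moment $O(t_n^4\|a_i\|^4/n^2)$. By UI, $\sum_i\|a_i\|^4=o_P(n^2)$ and $\max_i\|\xi_i\|=o_P(\sqrt n)$. For slowly growing $t_n$, we conclude that
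$$\max_i|\delta_i|=o_P(1),\qquad\sum_iD_i\delta_i^2=\gamma^\top J_\xi\gamma+o_P(1).$$
By Taylor's formula, the trial point lowers the loss by $\frac12S^\top J_\xi^{-1}S+o_P(1)$.

The vector of loss derivatives at the trial point is $\hat\psi+P\Xi^b\gamma+e$, where
$$e_i=D_i\big[((\Xi-\Xi^b)\gamma)_i+O(\delta_i^2)\big].$$
The vector $\hat\psi+P\Xi^b\gamma$ is orthogonal to the columns of $[A,\Xi]$. Moreover, $\max_i|e_i|/D_i$ and $\sum_ie_i^2/D_i$ are $o_P(1)$.

Let $B_i(t)$ be the Bregman remainder of the $i$th loss at the trial point. By (L), $B_i(t)\ge cD_i\min(t^2,|t|)$. Hence, for all $t$,
$$e_it+\tfrac12B_i(t)\ge-O(e_i^2/D_i).$$

The enlarged design $(x,\xi)$ satisfies (A). It satisfies (ND) with $\operatorname{diag}(\tilde Q,tI_k)$ for large fixed $t$, because $E[\xi\mid x]=0$. Apply Lemma 7 to the other half of $\sum_iB_i$. A displacement $v$ from the trial point, with $\|v\|\le1$, then raises the loss by at least $c\|v\|^2-o_P(1)$.

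By convexity, the minimiser and the minimum are within $o_P(1)$ of those of the trial point. This proves (i).

In (ii), $J_\xi=(Ew)I$ and $V_\xi=(E\psi^2)I$. Both scalars are bounded below, and Theorem 1(b) estimates both.

In (iii), the log-likelihood ratio of the alternative is
$$n^{-1/2}\sum_i(y_i-\pi_i)\gamma_0^\top\xi_i-\tfrac12E[\pi(1-\pi)(\gamma_0^\top\xi)^2]+o_P(1).$$
By the same conditional central limit theorem, it is asymptotically jointly normal with $S$, with covariance $E[\xi\xi^\top\psi(y-\pi)]\gamma_0$. Apply Le Cam's third lemma along subsequences to $\hat\gamma=-J_\xi^{-1}S+o_P(1)$. ∎

## 8. Scalar equations and the threshold

By Lemma 1(ii), (QC) holds in $L^1$. Write $a^\top W=(a^\top Ca)^{1/2}Z$.

**Proof of Theorem 4(iii).** For bounded $f$, the matrix $B=E[xx^\top f]-(Ef)I$ satisfies
$$\|B\|_F^2/n=E[(a^\top Ba-\operatorname{tr}B/n)f]\to0 .$$
Up to Frobenius errors $o(\sqrt n)$, therefore,
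$$Q=\frac{I}{Ew},\qquad C=\frac{E\psi^2}{(Ew)^2}\,I .$$
Taking traces and using (QC) gives the scalar equations. The bound on $C$ also gives $\|C^{1/2}-\sigma\kappa^{-1/2}I\|_F=o(\sqrt n)$, which justifies the replacement.

**Boundedness in (i) and (ii).** Take the solution at $\lambda_n\downarrow0$, and define $\sigma,\bar q$ from it. Choose $\lambda_n$ slowly enough that $a^\top Ca-\sigma^2$ and $q-\bar q$ tend to zero in probability. By Lemma 6, it suffices to bound the size of this solution.

Put $d=-\psi Qa$, so that $E\|d\|^2=\sigma^2$. We have
$$\eta=a^\top\mu+\sigma Z+a^\top d+o_P(1),\qquad\|a\|^2=\kappa+o_P(1).$$
By (3), $E[\psi\eta]\le0$. Convexity then gives $E\ell(\eta)\le\log2$. Thus $\eta$ is tight in case (i), and $(y^\pm\eta)_-$ is tight in case (ii).

Suppose $\nu^2:=\sigma^2+\|\mu\|^2/n\to\infty$ along a subsequence. The variable $X=(a^\top\mu+\sigma Z)/\nu$ has $EX^2=1$, and $X^2$ is UI.

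In case (i), $|X|\le\sqrt\kappa\,\|d\|/\nu+o_P(1)$. This gives $1\le\kappa$, a contradiction.

In case (ii), the same bound holds for $(y^\pm X)_-$. Hence
$$\kappa_n^*\,\sigma^2/\nu^2\le E(y^\pm X)_-^2\le\kappa\,\sigma^2/\nu^2+o(1).$$
If $\kappa<\kappa^*$, then $\sigma/\nu\to0$. So $E(y^\pm u^\top x)_-\to0$ for $u=\mu/\|\mu\|$, again a contradiction.

Thus $\nu$ is bounded and $\eta$ is tight. Finally, $E[qw]\le p/n\to\kappa<1$, whereas $\bar q\to\infty$ would force $qw\to1$ in probability. So $\bar q$ is bounded.

**Divergence in (ii).** Suppose $T_n$ is bounded along a subsequence, and take the solution at $\lambda=0$. By (iii),
$$E[Z\psi]=\sigma Ew+o(1)=\sqrt\kappa\,\|\psi\|_{L^2}+o(1).$$
Since $E[x\psi]=0$ and $\psi=-y^\pm|\psi|$, for every $u$,
$$E[Z\psi]=E\big[|\psi|(-y^\pm Z-y^\pm u^\top x)\big]\le\|\psi\|_{L^2}\big(E(Z-y^\pm u^\top x)_+^2\big)^{1/2}.$$
As $\|\psi\|_{L^2}\ge c$, we obtain $\kappa\le\kappa^*$. ∎

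**Proof of Corollary 5.** Split each entry of $\mathbf x$ into a bounded centred part and a centred part of small variance. Linear forms in the bounded parts have bounded fourth moments. Their normalised quadratic forms have variance $O(1/n)$. This proves (A) and (QC).

For $\alpha<1$, the variable $1/\min(y,1-y)$ is tight. For $\alpha=1$ and unit $u$,
$$E(y^\pm u^\top x)_-\ge E\big[|u^\top x|\operatorname{expit}(-|b_0+\beta_0^\top\mathbf x|)\big]\ge c .$$

Every bounded sequence $u_n$ has a subsequence along which
$$(\beta_0^\top\mathbf x,\ \beta_P^\top\mathbf x,\ u_n^\top\mathbf x)\Rightarrow(U_1,\ U_2,\ t^\top U+\zeta), \tag{21}$$
where $\zeta$ is centred and independent of $U$. To see this, choose $\delta_n\downarrow0$ with $\|\beta_0\|_\infty+\|\beta_P\|_\infty\le\delta_n^2$. There are $O(\delta_n^{-2})$ coordinates with $|u_{n,j}|>\delta_n$, and they contribute negligibly to the first two sums. The other coordinates are independent of these and obey Lindeberg's theorem.

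For $\alpha=1$, near-minimisers in the definition of $\kappa_n^*$ are bounded, by the lower bound just proved. Then (21), UI and Jensen's inequality give $\liminf\kappa_n^*\ge\kappa^*$. Taking $u=(t_0,t_1\beta_0)$ gives the reverse inequality. So Theorem 4 applies, and $T_n=O(1)$ in the stated cases.

To obtain a solution of (1), take a Gaussian design whose signal Gram matrix is exactly $\Gamma$. By uniqueness and rotational invariance, $\mu$ lies in the span of the intercept direction, $\beta_0$ and $\beta_P$. A subsequential limit in Theorem 4(iii) solves (1).

Now take any solution of (1), and return to the given design. Set $\mu=\sqrt n\,(b,v_1\beta_0+v_2\beta_P)$. With $\psi,w$ evaluated at $(a^\top\mu+\sigma Z,q)$, set
$$Q=(E[xx^\top w])^{-1},\qquad C=Q\,E[xx^\top\psi^2]\,Q .$$
By (21), $\|E[x\psi]\|\to0$. As in the proof of Theorem 4(iii), $a^\top Qa\to q$ and $a^\top Ca\to\sigma^2$ in probability. So $(\mu,C,Q)$ is an approximate solution at $\lambda=0$. By Lemma 6, it is equivalent to the exact one.

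This equivalence proves uniqueness in (1). Theorems 2 and 4 give the stated coupling. Theorem 3 gives the likelihood-ratio limit, since $E\psi^2/Ew\to\sigma^2/q$. ∎
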